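\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Min-Sum Clustering with Prescribed Sizes:\\ Importance Sampling Gives an Approximation Scheme}
\author{Claude}
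\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n$ points in a metric space and integers $n_1+\dots+n_k=n$, min-sum clustering with prescribed sizes asks for a partition into clusters of exactly these sizes that minimizes the total distance inside the clusters.
We give a deterministic $(1+\eps)$-approximation algorithm with running time $2^{O(k\eps^{-2}\log^2(k/\eps))}\cdot\poly(n)$.
To our knowledge, the best earlier guarantee for arbitrary sizes was the ratio $2$ in time $n^{O(k)}$ of Guttmann-Beck and Hassin (1998).
The known approximation schemes for metric min-sum $k$-clustering leave the sizes free.
Our algorithm violates no constraint. It also handles any fixed integer power of the distance, and lower and upper bounds on how many points each cluster takes from each of arbitrarily many disjoint groups.
The algorithm rests on a short list of convex upper bounds on the min-sum objective. The list is built without looking at the constraints, and every partition has a nearly tight bound in it.
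For $\ell_1$, Euclidean and squared Euclidean distances in any dimension, we improve the running time to $2^{O(k\eps^{-1}\log(k/\eps))}\cdot\poly(n)$.
\end{abstract}

\thispagestyle{empty}
\newpage
\thispagestyle{empty}
\tableofcontents
\newpage
\setcounter{page}{1}

\section{Introduction}
\label{sec:intro}

This paper concerns min-sum $k$-clustering when the input dictates how large the clusters must be.

\paragraph{Min-sum $k$-clustering.}
Let $X$ be a set of $n$ points with a rational-valued metric $d$, where distinct points may be at distance $0$.
Let $z\geq1$ be a fixed integer and write $d^z$ for the $z$-th power of the distance.
The costs of a cluster $C\subseteq X$ and of a partition $(C_1,\dots,C_k)$ of $X$, whose parts may be empty, are
\begin{equation}
\label{eq:cost}
\cost(C):=\sum_{x\in C}\sum_{y\in C}d^z(x,y),\qquad \cost(C_1,\dots,C_k):=\sum_{i\in[k]}\cost(C_i).
\end{equation}
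The two classical cases are metric min-sum clustering ($z=1$) and $\ell_2^2$ min-sum clustering (Euclidean $d$ and $z=2$).
The objective goes back to Sahni and Gonzalez~\cite{SG76}.
It involves no centers, and so it can separate clusters, such as concentric rings, that $k$-median and $k$-means cannot~\cite{KLRSZ25,DK26}.

\paragraph{Size constraints.}
When clusters stand for teams, machines or shards of a database, their sizes are part of the specification.
Guttmann-Beck and Hassin~\cite{GH98} studied metric min-sum clustering in this form: integers $n_1,\dots,n_k$ are given and $|C_i|=n_i$ is required.
We work with the following more general problem.

\begin{definition}[\bf Constrained min-sum $k$-clustering]
\label{def:problem}
The input consists of $(X,d)$, a partition of $X$ into groups $X_1,\dots,X_J$, integers $0\leq\ell_{ij}\leq u_{ij}$ for $i\in[k]$ and $j\in[J]$, and a set $L(x)\subseteq[k]$ for each $x\in X$.
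A partition $(C_1,\dots,C_k)$ is feasible if
\[
\ell_{ij}\leq|C_i\cap X_j|\leq u_{ij}\ \text{ for all $i,j$},\qquad\text{and}\qquad i\in L(x)\ \text{ whenever $x\in C_i$}.
\]
We assume that a feasible partition exists, and write $\OPT$ for the least cost of one.
\end{definition}

\noindent
Prescribed sizes are the case $J=1$, $\ell_{i1}=u_{i1}=n_i$ and $L(x)=[k]$.
The definition also covers capacities, minimum sizes, group quotas, and points pinned to clusters.

For prescribed sizes, \cite{GH98} gives a $2$-approximation in time $n^{O(k)}$.
Much more is known when the sizes are free.
Indyk~\cite{Ind99} gave an approximation scheme for $k=2$, and Fernandez de la Vega, Karpinski, Kenyon and Rabani~\cite{VKKR03} gave one for every fixed $k$.
Recently, Karthik, Lee, Rabani, Schwiegelshohn and Zhou~\cite{KLRSZ26} obtained a fixed-parameter, sublinear-time scheme.

These guarantees do not extend to prescribed sizes by correcting the sizes afterwards, because one point can carry the whole cost.
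For instance, place $n/2$ points at each of two locations at distance $1$.
The optimum is $0$ for sizes $(n/2,n/2)$, and it is $n$ for sizes $(n/2+1,n/2-1)$.
To our knowledge, no ratio below $2$ has been obtained for arbitrary prescribed sizes in general metrics, even for fixed $k$.
This leaves the question of whether the problem of~\cite{GH98} has an approximation scheme, and whether the exponent of $n$ can be made independent of $k$ and $\eps$.

\subsection{Our contributions}
\label{sec:contributions}

We answer both parts of the question affirmatively.

\begin{table}[t]
\centering
\small
\caption{Algorithms for min-sum $k$-clustering with small $k$. Here $D$ is the Euclidean dimension, and $\tilde O$ hides powers of $\log(k/\eps)$.}
\label{tab:results}
\begin{tabular}{cc|c|c|c}
\toprule
Sizes & Reference & Distances & Ratio & Running time\\
\midrule
Free & \cite{VKKR03} & metric & $1+\eps$ & polynomial for fixed $k,\eps$\\
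 & \cite{CS10} & metric & $4+\eps$ & fixed-parameter\\
 & \cite{KLRSZ26} & metric & $1+\eps$ & fixed-parameter, sublinear\\
 & \cite{KLRSZ25} & $\ell_2^2$ & $1+\eps$ & $2^{\tilde O(k^2/\eps^{12})}\cdot n^{1+o(1)}D$\\
\midrule
Prescribed & \cite{GH98} & metric & $2$ & $n^{O(k)}$\\
 & This paper & metric, any fixed $z$ & $1+\eps$ & $2^{\tilde O(k/\eps^2)}\cdot\poly(n)$\\
 & This paper & $\ell_1$, $\ell_2$, $\ell_2^2$ & $1+\eps$ & $2^{\tilde O(k/\eps)}\cdot\poly(n)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[\bf Informal, see Theorem~\ref{thm:main}]
\label{thm:main_informal}
In every metric space, constrained min-sum $k$-clustering has a deterministic $(1+\eps)$-approximation algorithm with running time $2^{\tilde O(k/\eps^2)}\cdot\poly(n)$.
\end{theorem}

\noindent
Table~\ref{tab:results} places the theorem next to earlier work.
The output satisfies all constraints exactly, and the number $J$ of groups does not enter the exponent.
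Our dependence on $n$ is that of linear programming, so for free sizes the algorithms of~\cite{KLRSZ25,KLRSZ26} remain faster in $n$.

Unless $\mathsf{P}=\mathsf{NP}$, neither parameter can enter the running time polynomially.
For $k$, place $B$ points at each of $k/3$ locations and take the sizes from an instance of \textsc{3-Partition} with target $B$.
Then $\OPT=0$ exactly for yes-instances, which rules out every finite ratio.
For $\eps$, two equal sizes and distances in $\{1,2\}$ already express \textsc{Max-Bisection} with integer costs at most $2n^2$.

With few groups, the numbers $|C_i\cap X_j|$ may be tied together by arbitrary linear inequalities.
An example is proportional fairness, which bounds the ratios $|C_i\cap X_j|/|C_i|$.

\begin{corollary}[\bf Informal, see Corollary~\ref{cor:linear}]
Theorem~\ref{thm:main_informal} holds under arbitrary additional linear constraints on the numbers $|C_i\cap X_j|$, at the price of a factor $(kJ)^{O(kJ)}$ in the running time.
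\end{corollary}

\noindent
For the usual geometric distances we save a factor $1/\eps$ in the exponent.

\begin{theorem}[\bf Informal, see Theorem~\ref{thm:negative}]
For $\ell_1$, Euclidean and squared Euclidean distances in any dimension, constrained min-sum $k$-clustering has a deterministic $(1+\eps)$-approximation algorithm with running time $2^{\tilde O(k/\eps)}\cdot\poly(n)$.
\end{theorem}

\noindent
The technical core of the paper is a statement about all partitions, whatever constraints they come from (Theorem~\ref{thm:lists}).
It says that the function $x\mapsto\sum_{y\in C}d^z(x,y)$ of each cluster $C$ is described by one constant and $\tilde O(\eps^{-2})$ weighted points, taken from a pool of $\poly(k/\eps)$ points.
The description may be wrong at some points of $X$.
We pay for those errors through a convex penalty, and thereby obtain a linear program whose value always bounds the true cost from above (Section~\ref{sec:notions}).

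\subsection{Other related works}
\label{sec:related}

For free sizes and unbounded $k$, Bartal, Charikar and Raz~\cite{BCR01} gave a polylogarithmic approximation, and Behsaz et al.~\cite{BFSS19} improved the ratio to $O(\log n)$.
That version is NP-hard to approximate within $1.415$~\cite{CKL21}.
Dallal and Krauthgamer~\cite{DK26} give dimension reduction and coresets for inputs of bounded doubling dimension.
They use that a point in a cluster of size $m$ can be moved by a small multiple of $\OPT/(km^2)$, and our anchors work at the same scale.

Fernandez de la Vega, Karpinski and Kenyon~\cite{VKK04} give approximation schemes for metric bisection and size-constrained partitioning, where the objective is the total distance \emph{between} the parts.
That quantity and~\eqref{eq:cost} have a fixed sum, but~\eqref{eq:cost} can be an arbitrarily small share of it, so the guarantees do not transfer.
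Guessing a sample in order to linearize a quadratic objective is due to Arora, Karger and Karpinski~\cite{AKK99}, and linearization is also used in~\cite{VKK04}.

For constrained $k$-means, Ding and Xu~\cite{DX15} and Bhattacharya, Jaiswal and Kumar~\cite{BJK18} build lists of candidate centers that do not depend on the constraints.
Our lists play the same role for an objective without centers.
We use the standard sensitivity bound for a single center~\cite{LS10,FL11}, and the technique of sampling in two stages, first to size $\poly(k/\eps)$ and then to the final size, from~\cite{HV20}.
Our last step is the pipage rounding of Ageev and Sviridenko~\cite{AS04}.

\section{Our notions of surrogates and representatives}
\label{sec:notions}

Throughout, $O(\cdot)$ hides constants that depend only on $z$, $\poly(n)$ is a polynomial in the input length, and $a_+:=\max\{a,0\}$.
We assume that some distance is positive, since otherwise every feasible partition is optimal.
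A \emph{measure} is a vector $\mu\in\R_{\geq0}^X$, and a set is identified with its indicator vector.
We write $\mu(S):=\sum_{y\in S}\mu(y)$ and $\ip{\mu}{\psi}:=\sum_y\mu(y)\psi(y)$.

\paragraph{Profiles and fractional partitions.}
The \emph{profile} and the cost of a measure $\mu$ are
\[
f_\mu(x):=\sum_{y\in X}\mu(y)\,d^z(x,y),\qquad \cost(\mu):=\ip{\mu}{f_\mu}.
\]
Let $\calP$ be the polytope of all tuples $v=(v_1,\dots,v_k)$ of measures such that
\[
\sum_{i\in[k]}v_i(x)=1\ \text{ for all $x$},\qquad v_i(x)=0\ \text{ if $i\notin L(x)$},\qquad \ell_{ij}\leq v_i(X_j)\leq u_{ij}\ \text{ for all $i,j$}.
\]
Its integer points are the feasible partitions. We put $\cost(v):=\sum_i\cost(v_i)$.

\begin{definition}[\bf Surrogate]
\label{def:surrogate}
The surrogate of a function $g:X\to\R$ assigns to a measure $\mu$ the value
\[
\Phi_g(\mu):=\ip{\mu}{g}+\sum_{x\in X}\big(f_\mu(x)-g(x)\big)_+.
\]
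\end{definition}

\begin{observation}[\bf Surrogates are tractable upper bounds]
\label{ob:surrogate}
For any $g_1,\dots,g_k$ and any $v\in\calP$, we have $\cost(v)\leq\sum_i\Phi_{g_i}(v_i)$.
Minimizing the right-hand side over $\calP$ is a linear program with $2nk$ variables.
\end{observation}

\begin{proof}
Since $0\leq v_i(x)\leq1$, we have $v_i(x)f_{v_i}(x)\leq v_i(x)g_i(x)+(f_{v_i}(x)-g_i(x))_+$. Sum this over $i$ and $x$.
As $f_{v_i}(x)$ is linear in $v$, each positive part can be replaced by a variable $\xi_i(x)$ with $\xi_i(x)\geq0$ and $\xi_i(x)\geq f_{v_i}(x)-g_i(x)$.
\end{proof}

\paragraph{Representatives.}
If $g=f_C$, then $\Phi_g(C)=\cost(C)$. The next definition says how far from $f_C$ we may go.

\begin{definition}[\bf Representative]
\label{def:rep}
Let $\alpha,\tau>0$. A function $G:X\to\R$ is an $(\alpha,\tau)$-representative of $C\subseteq X$ if there is a function $e:X\to\R_{\geq0}$ with
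\[
|G(x)-f_C(x)|\leq\alpha\big(f_C(x)+\tau\big)+e(x)\ \text{ for all $x\in X$},\qquad \sum_{x\in X}e(x)\leq\alpha\tau|C|.
\]
\end{definition}

\noindent
The error $e$ is summed over all of $X$, although its budget is proportional to $|C|$, which may be far smaller than $n$.

\begin{lemma}[\bf Representatives give tight surrogates]
\label{lm:tight}
Let $G$ be an $(\alpha,\tau)$-representative of $C$ with $\alpha\leq1/2$, and let $g:=(G+\alpha\tau)/(1-\alpha)$. Then
\[
\Phi_g(C)\leq(1+4\alpha)\cost(C)+8\alpha\tau|C|.
\]
\end{lemma}

\begin{proof}
Definition~\ref{def:rep} gives $(1-\alpha)f_C-e\leq G+\alpha\tau\leq(1+\alpha)f_C+2\alpha\tau+e$.
Dividing by $1-\alpha\geq1/2$ yields
\[
f_C-2e\leq g\leq(1+4\alpha)f_C+4\alpha\tau+2e.
\]
Hence $\Phi_g(C)\leq(1+4\alpha)\cost(C)+4\alpha\tau|C|+4\sum_{x\in X}e(x)$, and the last term is at most $4\alpha\tau|C|$.
\end{proof}

\section{Prior results on robust $k$-center and limited independence}
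\label{sec:prior}

Our algorithm calls the greedy algorithm for $k$-center with outliers.

\begin{theorem}[\bf Robust $k$-center~\cite{CKMN01}]
\label{thm:robust}
There is a deterministic polynomial-time algorithm that, given $(X,d)$, $k$ and $r\geq0$, returns a nonempty set $A\subseteq X$ of at most $k$ points with the following property.
For every $q$, if some $k$ balls of radius $r$ centered in $X$ cover all but at most $q$ points of $X$, then all but at most $q$ points of $X$ are within distance $3r$ of $A$.
\end{theorem}

\noindent
This algorithm only compares distances with $r$ and $3r$, so it suffices to know $d^z$ and $r^z$.

\paragraph{Pairwise independence.}
Fix a prime $p\in[n,2n]$ and identify $X$ with a subset of $\{0,\dots,p-1\}$.
Let $\calH$ consist of the $p^2$ maps $h(x)=(h_1x+h_0)\bmod p$.
For a uniformly random $h\in\calH$, the values $h(x)$, $x\in X$, are uniform and pairwise independent~\cite{CW79}.

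\paragraph{Powers of distances.}
We use $(a+b)^z\leq2^{z-1}(a^z+b^z)$ and the following standard estimate. For $a,b\geq0$ and $\eta\in(0,1]$,
\begin{equation}
\label{eq:power}
|a^z-b^z|\leq2^z\big(\eta\,a^z+\eta^{1-z}|a-b|^z\big).
\end{equation}
Indeed, with $\Delta=|a-b|$, the left-hand side is at most $(a+\Delta)^z-a^z=\sum_{j\geq1}\binom zj a^{z-j}\Delta^j$.
Each product $a^{z-j}\Delta^j$ is at most $\eta a^z$ if $\Delta\leq\eta a$, and at most $\eta^{1-z}\Delta^z$ otherwise.

\section{Technical overview}
\label{sec:overview}

We describe the proof of Theorem~\ref{thm:main_informal} for $z=1$.
Let $(C_1,\dots,C_k)$ be an optimal feasible partition, and suppose we have guessed $\Lambda\approx\OPT$.

\paragraph{A failed attempt.}
It is natural to estimate each profile $f_{C_i}$ by a function $g_i$, and then minimize the linear function $\sum_i\ip{v_i}{g_i}$ over $\calP$.
This fails even with very accurate estimates.
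Let $X=U\cup V$ with $|U|=|V|=m$ even, distance $2$ inside each side and distance $1$ across, and ask for two clusters of size $m$.
An optimal cluster takes half of each side, and its profile is $3m/2\pm2$ everywhere.
With the estimates $g_1=g_2=3m/2$, all feasible partitions have the same linear value. Yet $(U,V)$ costs about $\frac43\OPT$.
The new clusters must also have profiles not much above the $g_i$, and the penalty in Definition~\ref{def:surrogate} enforces this.

\paragraph{A cluster of size $m$ sees about $m$ points.}
A sample of $\tilde O(\eps^{-2})$ points estimates $f_C(x)$ with failure probability $\poly(\eps/k)$ for each $x$.
When $|C|=m\ll n$, the failures over all of $X$ are too many for Definition~\ref{def:rep}. It is also unclear how to sample from $C$.
Both difficulties have the same remedy.
Since $X$ has a partition of cost at most $\Lambda$, all but $O(km/\eps)$ points lie in $k$ balls of radius $\eps\Lambda/(km^2)$ (Lemma~\ref{lm:anchors}).
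A cluster of size $m$ is insensitive to this radius, so we contract each ball to its center, which we call an \emph{anchor}.
What remains is larger than $C$ by a factor of only $O(k/\eps)$.
The contraction is used only to describe $f_C$. The linear program still assigns the original points, so no constraint is affected.

\paragraph{Far points become a constant.}
The constraints may force into $C$ a few remote points that account for most of its cost, and a small sample will miss them.
We do not try to find them.
Up to an error $O(\eps)f_C(x)$, they contribute the same amount to $f_C(x)$ for every $x$, so we guess that amount.
The linear program then decides which remote points to take.

\paragraph{Two stages of sampling.}
The rest of $C$ has bounded sensitivities.
Together with the anchors, a pairwise independent sample of $\poly(k/\eps)$ points estimates its profile at almost every point (Lemma~\ref{lm:first}).
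There are only $O(n^2)$ seeds to try, and one seed serves all $k$ clusters.
Importance sampling inside this pool leaves $\tilde O(\eps^{-2})$ weighted points per cluster (Lemma~\ref{lm:second}).
The second stage depends on the unknown cluster, so we enumerate its $2^{\tilde O(\eps^{-2})}$ possible outcomes.

\paragraph{Rounding.}
We round with respect to the true cost, not the surrogate.
The true cost is concave along the alternating paths and cycles of a fractional partition, so the rounding loses nothing (Theorem~\ref{thm:rounding}).

\section{Our algorithm and main theorem}
\label{sec:main}

\begin{theorem}[\bf Approximation scheme for constrained min-sum $k$-clustering]
\label{thm:main}
Fix an integer $z\geq1$.
Given an instance of Definition~\ref{def:problem} and $\eps\in(0,1/2)$, Algorithm~\ref{alg:main} returns a feasible partition of cost at most $(1+\eps)\OPT$.
It is deterministic and takes time
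\[
2^{O(k\eps^{-2}\log^2(k/\eps))}\cdot\poly(n).
\]
\end{theorem}

\noindent
The algorithm has an internal accuracy $\eta\leq12^{-z}$, where $1/\eta$ is an integer. It determines
\[
\delta:=\frac{\eta^{3z}}{32k^3},\qquad N:=\frac{4}{\delta\eta^{z+2}},\qquad N':=k+\frac{48Nk^2}{\eta^z},\qquad t:=\left\lceil\frac5{\eta^2}\ln\frac2\delta\right\rceil.
\]
A \emph{scale} is a number $m\in\{1,2,4,\dots,2^{\lceil\log_2n\rceil}\}$.
The scale of a nonempty cluster $C$ is the one with $m/2<|C|\leq m$.
For a guess $\Lambda>0$ and a scale $m$, put
\[
\tau_m:=\frac\Lambda{km},\qquad r_m:=\eta\left(\frac{\tau_m}m\right)^{1/z},\qquad q_m:=\frac{2km}{\eta^z},\qquad T_m:=\min\left\{p,\left\lceil\frac{Np}m\right\rceil\right\}.
\]
Given a map $\pi_m:X\to X$ and a pool $Q_m\subseteq X$, a \emph{candidate} is a function
\begin{equation}
\label{eq:candidate}
G(x)=\hat b+\sum_{j=1}^t\omega_j\,d^z\big(\pi_m(x),y_j\big),
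\end{equation}
whose parameters satisfy
\begin{equation}
\label{eq:grid}
y_j\in Q_m,\qquad \omega_j\in\frac{\eta^{z+1}m}{2t}\cdot\left\{0,1,\dots,\frac6{\eta^{z+1}}\right\},\qquad \hat b\in\eta\tau_m\cdot\left\{0,1,\dots,\frac{6k}\eta\right\}.
\end{equation}

\begin{algorithm}[ht]
\caption{Constrained min-sum $k$-clustering}
\label{alg:main}
\KwIn{An instance of Definition~\ref{def:problem} and $\eps\in(0,1/2)$.}
\KwOut{A feasible partition.}
$\eta\leftarrow1/\lceil24K/\eps\rceil$ and $\alpha\leftarrow K\eta$, where $K\geq12^z$ is the constant of Theorem~\ref{thm:lists}\;
\ForEach{positive $\Lambda=2^jd^z(x,y)$ with $x,y\in X$ and $0\leq j\leq\lceil2\log_2n\rceil$, and each $h\in\calH$}{
 \tcc{Building the lists}
 \ForEach{scale $m$}{
  Compute anchors $A_m$ by Theorem~\ref{thm:robust} with radius $r_m$\;
  $Y_m\leftarrow\{x\in X:d(x,A_m)>3r_m\}$\;
  Let $\pi_m(x)$ be $x$ if $x\in Y_m$, and a nearest anchor otherwise\;
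  $Q_m\leftarrow A_m\cup\{y\in Y_m:h(y)<T_m\}$\;
  Let $\calG_m$ be the set of all candidates if $|Q_m|\leq N'$, and $\emptyset$ otherwise\;
 }
 $\calG\leftarrow\{0\}\cup\bigcup_m\{(G+\alpha\tau_m)/(1-\alpha):G\in\calG_m\}$\;
 \tcc{Solving and rounding}
 \ForEach{$(g_1,\dots,g_k)\in\calG^k$}{
  Find $v\in\calP$ minimizing $\sum_i\Phi_{g_i}(v_i)$\;
  Round $v$ to a feasible partition by Theorem~\ref{thm:rounding}\;
 }
}
Output the cheapest partition found\;
\end{algorithm}

\subsection{Proof of the main Theorem~\ref{thm:main}}

We need one theorem for each half of the algorithm.
The first makes no reference to feasibility or optimality.

\begin{theorem}[\bf The lists contain representatives]
\label{thm:lists}
There is a constant $K\geq12^z$, depending only on $z$, for which the following holds.
Let $\eta\leq12^{-z}$ with $1/\eta$ an integer, let $\Lambda>0$, and let $(C_1,\dots,C_k)$ be any partition of $X$ of cost at most $\Lambda$.
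Then there is $h\in\calH$ such that every nonempty $C_i$ has a $(K\eta,\tau_m)$-representative in $\calG_m$, where $m$ is the scale of $C_i$.
\end{theorem}

\begin{theorem}[\bf Lossless rounding]
\label{thm:rounding}
Given a rational $v\in\calP$, one can find in polynomial time a feasible partition of cost at most $\cost(v)$.
\end{theorem}

\noindent
Sections~\ref{sec:lists}--\ref{sec:structure} prove Theorem~\ref{thm:lists}, and Section~\ref{sec:rounding} proves Theorem~\ref{thm:rounding}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(C_1,\dots,C_k)$ be an optimal feasible partition.
If $\OPT>0$, let $W$ be the largest value of $d^z$ inside one of its clusters.
Then $W\leq\OPT\leq n^2W$, so the algorithm tries some $\Lambda\in[\OPT,2\OPT]$.
If $\OPT=0$, let $\Lambda$ be the smallest positive value of $d^z$, which is also tried.

Take $h$ from Theorem~\ref{thm:lists}, and note that $\alpha\leq\eps/24$.
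A cluster $C_i$ of scale $m$ has $\tau_m|C_i|\leq\Lambda/k$, so Lemma~\ref{lm:tight} gives $g_i\in\calG$ with
\begin{equation}
\label{eq:percluster}
\Phi_{g_i}(C_i)\leq(1+4\alpha)\cost(C_i)+8\alpha\Lambda/k.
\end{equation}
For an empty cluster this holds with $g_i=0$.
Let $v$ be the solution of the linear program for this tuple. The cost of the output is at most
\begin{align*}
\cost(v)&\leq\sum_i\Phi_{g_i}(v_i)&&(\text{Observation~\ref{ob:surrogate}})\\
&\leq\sum_i\Phi_{g_i}(C_i)&&(\text{optimality of $v$})\\
&\leq\OPT+12\alpha\Lambda&&(\text{Ineq.~\eqref{eq:percluster} and $\OPT\leq\Lambda$})\\
&\leq\OPT+\eps\Lambda/2.&&(\alpha\leq\eps/24)
\end{align*}
If $\OPT>0$, this is at most $(1+\eps)\OPT$.
If $\OPT=0$, it is below every positive value of $d^z$, so the output has cost $0$.

There are $O(n^4\log n)$ pairs $(\Lambda,h)$.
Since $N'=(k/\eps)^{O(1)}$ and $t=O(\eps^{-2}\log(k/\eps))$,
\[
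|\calG_m|\leq\big(N'(6\eta^{-z-1}+1)\big)^t\,(6k/\eta+1)=2^{O(\eps^{-2}\log^2(k/\eps))}.
\]
There are at most $\lambda:=\log_2n+2$ scales, and $\lambda^k\leq k!\,e^\lambda\leq k^k\poly(n)$.
Thus $|\calG|^k\leq2^{O(k\eps^{-2}\log^2(k/\eps))}\poly(n)$, and each tuple takes time polynomial in the input length and $1/\eps$.
\end{proof}

\subsection{Analyzing the lists of Algorithm~\ref{alg:main}}
\label{sec:lists}

Fix $\eta$, $\Lambda$ and $(C_1,\dots,C_k)$ as in Theorem~\ref{thm:lists}.
We begin by bounding the number of points that are not moved to an anchor.

\begin{lemma}[\bf Few points are far from the anchors]
\label{lm:anchors}
For every scale $m$, we have $|Y_m|\leq q_m$.
\end{lemma}

\begin{proof}
Each cluster with $|C_i|\geq m$ contains a point $x_i$ with $f_{C_i}(x_i)\leq\cost(C_i)/m$.
At most $\cost(C_i)/(mr_m^z)$ points of $C_i$ are farther than $r_m$ from $x_i$.
These numbers sum to at most $\Lambda/(mr_m^z)=km\eta^{-z}$.
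The other clusters contain at most $km$ points altogether.
So $k$ balls of radius $r_m$ cover all but at most $q_m$ points, and Theorem~\ref{thm:robust} applies.
\end{proof}

\paragraph{Notation for one cluster.}
Fix a nonempty cluster $C=C_i$ with scale $m$, and drop the subscript $m$.
Let $Z:=A\cup Y$, which is a disjoint union, and let
\[
\mu(y):=|\{x\in C:\pi(x)=y\}|.
\]
Then $\mu$ is supported on $Z$, $\mu(Z)=|C|$, and $\mu(y)\in\{0,1\}$ for $y\in Y$.
Put $F:=f_\mu+\tau$. Let $c$ minimize $F$ over $Z$, and let $\varphi:=F(c)>0$.
Define the \emph{sensitivity} $s$ and the \emph{core} $Z_0$ by
\[
s(y):=1+\frac{m\,d^z(y,c)}\varphi,\qquad Z_0:=\{y\in Z:s(y)\leq1+\eta^{-z}\}.
\]
In particular $1\leq s\leq2\eta^{-z}$ on $Z_0$. Let $\nu$ be the restriction of $\mu$ to $Z_0$, and let
\[
b:=\sum_{y\in Z\setminus Z_0}\mu(y)\,d^z(y,c),\qquad \psi_x(y):=\frac{m\,d^z(x,y)}{4^zF(x)}\quad(x\in Z).
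\]
A \emph{test} is a map $\psi$ from $Z_0$ to a Euclidean space with $\|\psi(y)\|\leq s(y)$ for all $y\in Z_0$.
The constant $1$ and the function $s$ are tests. Vector-valued tests are needed only in Section~\ref{sec:negative}.
None of these objects depends on $h$.

The main technical lemma reduces the profile of $C$ to the profile of its core plus the constant $b$.
It is proved in Section~\ref{sec:structure}.

\begin{lemma}[\bf A cluster is a core plus a constant]
\label{lm:structure}
The following properties hold.
\begin{enumerate}
\item[P1.] For $x\in X$: $|f_\mu(\pi(x))-f_C(x)|\leq12^z\eta\,(f_C(x)+\tau)$, and $F(\pi(x))\leq2(f_C(x)+\tau)$.
\item[P2.] $b\leq\varphi\leq4\cost(C)/m+2\tau\leq6k\tau$.
\item[P3.] For $x\in Z$: $m\,d^z(x,c)\leq2^{z+1}F(x)$, and $\psi_x$ is a test.
\item[P4.] $\ip\mu{s-1}\leq m$, $\ip\nu s\leq2m$, and $\mu(Z\setminus Z_0)\leq\eta^zm$.
\item[P5.] For $x\in Z$: $|f_\mu(x)-f_\nu(x)-b|\leq O(\eta)F(x)$.
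\end{enumerate}
\end{lemma}

\noindent
The next two lemmas, proved in Section~\ref{sec:sampling}, replace $\nu$ by a measure with $t$ atoms.
Each $y\in Y$ belongs to the pool $Q$ with probability $\rho:=T/p$ over a random $h\in\calH$.
Define the measure $\nu_1$ to equal $\nu$ on $A$, $\nu/\rho$ on $Q\cap Y$, and $0$ elsewhere.

\begin{lemma}[\bf First sampling stage]
\label{lm:first}
Fix, independently of $h$, at most $4k$ tests called special and at most $q$ tests called ordinary.
With probability greater than $1-1/k$ over $h$, we have $|Q|\leq N'$, and
\[
\|\ip{\nu_1-\nu}\psi\|\leq\eta m
\]
holds for all special tests and for all but at most $\eta^{2z}m/k$ ordinary tests.
\end{lemma}

\begin{lemma}[\bf Second sampling stage]
\label{lm:second}
Suppose that the tests in Lemma~\ref{lm:first} are real-valued and nonnegative, that $s$ is special, and that $h$ satisfies the conclusion of that lemma.
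Then there are $y_1,\dots,y_t$ and $\omega_1,\dots,\omega_t$ as in~\eqref{eq:grid} such that the measure $\hat\nu:=\sum_j\omega_j\mathbf 1_{\{y_j\}}$ is supported on $Z_0$, and
\begin{equation}
\label{eq:accurate}
|\ip{\hat\nu-\nu}\psi|\leq3\eta m
\end{equation}
holds for all special tests and for all but at most $2\eta^{2z}m/k$ ordinary tests.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
For each nonempty cluster, let the special tests be $1$, $s$ and $\psi_a$ for $a\in A$. Let the ordinary tests be $\psi_x$ for $x\in Y$.
There are at most $k+2\leq4k$ special tests, and at most $q$ ordinary ones by Lemma~\ref{lm:anchors}.
By a union bound, one $h$ satisfies the conclusion of Lemma~\ref{lm:first} for all clusters at once.
Fix this $h$ and a nonempty cluster $C$.

Take $\hat\nu$ from Lemma~\ref{lm:second}, and let $\hat b$ be $b$ rounded down to a multiple of $\eta\tau$.
By P2 and $|Q|\leq N'$, the function
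\[
G(x):=\hat b+f_{\hat\nu}(\pi(x))
\]
belongs to $\calG_m$.
Let $B$ be the set of $x\in Z$ for which $\psi_x$ violates~\eqref{eq:accurate}.
Then $B\subseteq Y$ and $|B|\leq2\eta^{2z}m/k$. For $x\in Z\setminus B$,
\begin{equation}
\label{eq:good}
|f_{\hat\nu}(x)-f_\nu(x)|=\frac{4^zF(x)}m\,|\ip{\hat\nu-\nu}{\psi_x}|\leq O(\eta)F(x).
\end{equation}

For $x\in B$ we compare all distances with $d(x,c)$.
The test $1$ gives $|\hat\nu(Z)-\nu(Z)|\leq3\eta m$, and hence $\hat\nu(Z)+\nu(Z)\leq3m$.
Every $y\in Z_0$ satisfies $d^z(y,c)\leq\eta^{-z}\varphi/m$. Therefore
\begin{align}
|f_{\hat\nu}(x)-f_\nu(x)|
&\leq3\eta m\,d^z(x,c)+3m\max_{y\in Z_0}|d^z(x,c)-d^z(x,y)|\notag\\
&\leq3\eta m\,d^z(x,c)+3\cdot2^z\big(\eta m\,d^z(x,c)+\eta^{1-2z}\varphi\big)&&(\text{Ineq.~\eqref{eq:power}})\notag\\
&\leq O(\eta)F(x)+O(k\eta^{1-2z}\tau).&&(\text{P2 and P3})\label{eq:bad}
\end{align}

Now let $x\in X$ and $x':=\pi(x)$. Since $B\subseteq Y$, we have $x'\in B$ if and only if $x\in B$.
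By~\eqref{eq:good}, \eqref{eq:bad}, P5 and P1,
\begin{align*}
|G(x)-f_C(x)|&\leq|\hat b-b|+|f_{\hat\nu}(x')-f_\nu(x')|+|f_\nu(x')+b-f_\mu(x')|+|f_\mu(x')-f_C(x)|\\
&\leq O(\eta)\big(f_C(x)+\tau\big)+O(k\eta^{1-2z}\tau)\cdot\mathbf 1_B(x).
\end{align*}
Let $e(x)$ be the last term. Then
\[
\sum_{x\in X}e(x)\leq\frac{2\eta^{2z}m}k\cdot O(k\eta^{1-2z}\tau)=O(\eta\tau|C|).
\]
The hidden constants depend only on $z$. So $G$ is a $(K\eta,\tau)$-representative of $C$ for a suitable $K=K(z)\geq12^z$.
\end{proof}

\subsection{Analyzing the two sampling stages}
\label{sec:sampling}

Both proofs use the same count.
Suppose that each test fails with probability at most $\delta$.
By a union bound and Markov's inequality, the probability that some special test fails, or that more than $\eta^{2z}m/k$ ordinary tests fail, is at most
\begin{equation}
\label{eq:count}
4k\delta+\frac{\delta q}{\eta^{2z}m/k}=4k\delta+\frac{2k^2\delta}{\eta^{3z}}\leq\frac1{8k}+\frac1{16k}.
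\end{equation}

\begin{proof}[Proof of Lemma~\ref{lm:first}]
The definition of $T$ and the bound $m<2p$ give $\min\{1,N/m\}\leq\rho\leq N/m+1/p\leq3N/m$.
By Lemma~\ref{lm:anchors}, $\E|Q\cap Y|\leq3Nq/m=6Nk\eta^{-z}$.
So $|Q|>N'$ has probability at most $1/(8k)$.

We have $\E\nu_1=\nu$ and $(1-\rho)/\rho\leq m/N$. For any test $\psi$,
\begin{align*}
\E\|\ip{\nu_1-\nu}\psi\|^2&=\frac{1-\rho}\rho\sum_{y\in Y\cap Z_0}\nu(y)^2\|\psi(y)\|^2&&(\text{pairwise independence})\\
&\leq\frac mN\cdot2\eta^{-z}\ip\nu s&&(\text{$\nu\leq1$ on $Y$, and $\|\psi\|\leq s\leq2\eta^{-z}$})\\
&\leq\frac{4m^2}{N\eta^z}=\delta\eta^2m^2.&&(\text{P4 and the value of $N$})
\end{align*}
Hence $\|\ip{\nu_1-\nu}\psi\|>\eta m$ has probability at most $\delta$.
By~\eqref{eq:count}, the total failure probability is at most $5/(16k)<1/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:second}]
Let $S:=\ip{\nu_1}s$. Since $s$ is special, P4 gives $S\leq3m$.
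If $S=0$, then $\nu_1=0$, and we take all weights equal to $0$.
Otherwise, draw $y_1,\dots,y_t\in Q\cap Z_0$ independently, choosing $y$ with probability $\nu_1(y)s(y)/S$.
Give $y_j$ the weight $S/(t\,s(y_j))\leq3m/t$, and call the resulting measure $\nu_2$.

For a nonnegative test $\psi$, the value $\ip{\nu_2}\psi$ is the average of the $t$ independent variables $S\psi(y_j)/s(y_j)$.
They lie in $[0,3m]$ and have mean $\ip{\nu_1}\psi$. Hoeffding's inequality gives
\[
\Pr\big[|\ip{\nu_2-\nu_1}\psi|>\eta m\big]\leq2\exp(-2t\eta^2/9)\leq\delta.
\]
By~\eqref{eq:count}, in some outcome this deviation is at most $\eta m$ for all special tests and for all but at most $\eta^{2z}m/k$ ordinary tests.
Fix that outcome, and round each weight down to a multiple of $\eta^{z+1}m/(2t)$ to get $\hat\nu$.
The new weights lie in the set in~\eqref{eq:grid}, and every test satisfies
\[
|\ip{\hat\nu-\nu_2}\psi|\leq t\cdot\frac{\eta^{z+1}m}{2t}\cdot2\eta^{-z}=\eta m.
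\]
Adding the errors of the three steps $\nu\to\nu_1\to\nu_2\to\hat\nu$ proves~\eqref{eq:accurate}.
\end{proof}

\subsection{Proof of the main technical Lemma~\ref{lm:structure}}
\label{sec:structure}

\begin{proof}
\emph{P1.} The map $\pi$ moves each point by at most $3r$, so it changes each distance by at most $6r$. Thus
\begin{align*}
|f_\mu(\pi(x))-f_C(x)|&\leq\sum_{y\in C}|d^z(x,y)-d^z(\pi(x),\pi(y))|\\
&\leq2^z\eta f_C(x)+2^z\eta^{1-z}m(6r)^z&&(\text{Ineq.~\eqref{eq:power}})\\
&=2^z\eta f_C(x)+12^z\eta\tau.&&(mr^z=\eta^z\tau)
\end{align*}
This gives the first bound. The second follows from it because $12^z\eta\leq1$.

\emph{P2.} Clearly $b\leq f_\mu(c)\leq\varphi$.
Some $x\in C$ has $f_C(x)\leq\cost(C)/|C|\leq2\cost(C)/m$.
By P1, $\varphi\leq F(\pi(x))\leq4\cost(C)/m+2\tau$.
Finally, $\cost(C)/m\leq\Lambda/m=k\tau$.

\emph{P3.} Sum the inequality $d^z(x,c)\leq2^{z-1}(d^z(x,y)+d^z(y,c))$ over $y$ with weights $\mu(y)$. This gives
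\[
|C|\,d^z(x,c)\leq2^{z-1}\big(f_\mu(x)+f_\mu(c)\big)\leq2^zF(x),
\]
and the first claim follows from $m<2|C|$. Using it together with $\varphi\leq F(x)$,
\[
m\,d^z(x,y)\leq2^{z-1}\big(m\,d^z(x,c)+m\,d^z(y,c)\big)\leq4^zF(x)+2^{z-1}(s(y)-1)\varphi\leq4^zs(y)F(x).
\]
Hence $0\leq\psi_x\leq s$.

\emph{P4.} We have $\ip\mu{s-1}=mf_\mu(c)/\varphi\leq m$, and so $\ip\nu s\leq\ip\mu s\leq2m$.
Outside $Z_0$ we have $s-1>\eta^{-z}$, so $\mu(Z\setminus Z_0)\leq\eta^zm$.

\emph{P5.} For $x\in Z$,
\begin{align*}
|f_\mu(x)-f_\nu(x)-b|&\leq\sum_{y\in Z\setminus Z_0}\mu(y)\,|d^z(c,y)-d^z(x,y)|\\
&\leq2^z\eta b+2^z\eta^{1-z}\mu(Z\setminus Z_0)\,d^z(x,c)&&(\text{Ineq.~\eqref{eq:power}})\\
&\leq2^z\eta\varphi+2^z\eta m\,d^z(x,c)&&(\text{P2 and P4})\\
&\leq O(\eta)F(x).&&(\text{P3 and $\varphi\leq F(x)$})
\end{align*}
\end{proof}

\subsection{Analyzing the rounding step}
\label{sec:rounding}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
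Call each pair $(i,j)\in[k]\times[J]$ a \emph{slot}.
Form a bipartite graph that joins $x\in X_j$ to the slot $(i,j)$ whenever $0<v_i(x)<1$.
If it has no edge, then $v$ is a feasible partition.
Otherwise choose a simple cycle or, if the graph is a forest, a path between two leaves.
No point has degree $1$, because $\sum_iv_i(x)=1$. So both ends of such a path are slots.

Let $\Delta=(\Delta_1,\dots,\Delta_k)$ be alternately $+1$ and $-1$ along the chosen edges, and $0$ elsewhere.
Let $I$ be the interval of those $\theta$ for which all entries of $v+\theta\Delta$ lie in $[0,1]$. It contains $0$ in its interior.
We claim that $v+\theta\Delta\in\calP$ for $\theta\in I$.
Zero entries do not change, and neither do the sums at the points and at the slots that meet two chosen edges.
An end slot has exactly one fractional entry.
Its load therefore stays between the floor and the ceiling of its present value, and both respect the integer bounds $\ell_{ij},u_{ij}$.

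All chosen edges belong to one group $X_j$, so the slots they meet belong to distinct clusters.
Thus each $\Delta_i$ is $0$, $\pm\mathbf 1_{\{x\}}$, or $\mathbf 1_{\{x\}}-\mathbf 1_{\{y\}}$.
The coefficient of $\theta^2$ in $\cost(v_i+\theta\Delta_i)$ is $0$ in the first two cases and $-2d^z(x,y)$ in the third.
So $\cost(v+\theta\Delta)$ is concave in $\theta$, and it is at most $\cost(v)$ at one endpoint of $I$.

Move to that endpoint. At least one more entry becomes integral, so the process ends after at most $nk$ steps.
A common denominator of the entries is preserved, so each step takes polynomial time.
\end{proof}

\subsection{Generalization of Theorem~\ref{thm:main} to linear constraints on the counts}

A mixed integer linear program with $R$ integer variables and any number of continuous variables can be solved in time $R^{O(R)}$ times a polynomial in its length~\cite{Len83,Kan87,FT87}.
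We apply this in the way that~\cite{BFS21} does for fair $k$-median.

\begin{corollary}[\bf Linear constraints on the counts]
\label{cor:linear}
Suppose that a feasible partition must also have its matrix $(|C_i\cap X_j|)_{i,j}$ in a given rational polyhedron.
Then a feasible partition within a factor $1+\eps$ of the best one can be found deterministically in time $(kJ)^{O(kJ)}\cdot2^{O(k\eps^{-2}\log^2(k/\eps))}\cdot\poly(n)$.
\end{corollary}

\begin{proof}
Add to each linear program in Algorithm~\ref{alg:main} the integer variables $n_{ij}=v_i(X_j)$, and require $(n_{ij})$ to lie in the polyhedron.
Round the solution by Theorem~\ref{thm:rounding} with $\ell_{ij}=u_{ij}=n_{ij}$, which preserves the counts.
Theorem~\ref{thm:lists} applies to every partition, so the proof of Theorem~\ref{thm:main} is otherwise unchanged.
\end{proof}

\section{A faster scheme for distances of negative type}
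\label{sec:negative}

We say that $d^z$ has \emph{negative type} if $d^z(x,y)=\|\phi(x)-\phi(y)\|^2$ for some map $\phi$ from $X$ to a Euclidean space.
This holds for Euclidean distances with $z=2$, and for $\ell_1$ and Euclidean distances with $z=1$~\cite{DL97}.

\begin{theorem}[\bf Approximation scheme for negative type]
\label{thm:negative}
If $d^z$ has negative type and $\eps\in(0,1/2)$, then a feasible partition of cost at most $(1+\eps)\OPT$ can be found deterministically in time $2^{O(k\eps^{-1}\log(k/\eps))}\cdot\poly(n)$.
\end{theorem}

\noindent
We identify $x$ with $\phi(x)$, so that from now on $d$ is Euclidean and $z=2$.
For a nonempty set $C$ with mean $\bar x_C$ and any vector $a$,
\begin{equation}
\label{eq:mean}
2|C|\sum_{x\in C}\|x-a\|^2=\cost(C)+2|C|^2\|a-\bar x_C\|^2.
\end{equation}
The algorithm does not need $\phi$, since an average $a=\frac1R\sum_{j=1}^Ry_j$ of input points satisfies
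\[
\|x-a\|^2=\frac1R\sum_jd^2(x,y_j)-\frac1{2R^2}\sum_{j,l}d^2(y_j,y_l).
\]
We keep the pools of Algorithm~\ref{alg:main} and replace the second stage by the averaging argument of Inaba, Katoh and Imai~\cite{IKI94}.

\begin{lemma}[\bf The pools contain approximate means]
\label{lm:means}
Under the hypotheses of Theorem~\ref{thm:lists}, there is $h\in\calH$ with the following property.
For every nonempty $C_i$, of scale $m$, we have $|Q_m|\leq N'$, and some average $a_i$ of $1/\eta$ points of $Q_m$ (with repetitions) satisfies
\[
|C_i|^2\|a_i-\bar x_{C_i}\|^2\leq O(\eta)\big(\cost(C_i)+\Lambda/k\big).
\]
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:lists} for a cluster $C$, and let $\psi(y):=\sqrt{m/\varphi}\,(y-c)$.
Then $\|\psi\|^2=s-1\leq s^2$, so $\psi$ is a test.
Apply Lemma~\ref{lm:first} with the special tests $1,s,\psi$ and no ordinary tests.
By a union bound, fix one $h$ that works for all clusters.

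By P4 and the Cauchy--Schwarz inequality, $\|\ip\mu\psi\|\leq m$ and $\|\ip{\mu-\nu}\psi\|\leq\sqrt{\eta^2m\cdot m}=\eta m$.
Together with Lemma~\ref{lm:first} and P4, this gives
\[
\|\ip{\nu_1-\mu}\psi\|\leq2\eta m,\qquad\big|\nu_1(Z)-|C|\big|\leq2\eta m,\qquad\ip{\nu_1}s\leq3m.
\]
In particular $\nu_1(Z)\geq m/4$, and
\begin{equation}
\label{eq:means}
\left\|\frac{\ip{\nu_1}\psi}{\nu_1(Z)}-\frac{\ip\mu\psi}{|C|}\right\|\leq\frac{2\eta m}{m/4}+m\cdot\frac{2\eta m}{(m/4)(m/2)}=24\eta.
\end{equation}
Draw $1/\eta$ independent points from the distribution $\nu_1/\nu_1(Z)$, which is supported on $Q$, and let $a$ be their average.
Each draw $y$ has $\E\|\psi(y)\|^2\leq\ip{\nu_1}s/\nu_1(Z)\leq12$.
Since $\psi$ is affine, in some outcome $\psi(a)$ has squared distance at most $12\eta$ from $\ip{\nu_1}\psi/\nu_1(Z)$.
By~\eqref{eq:means}, the squared distance from $a$ to the mean of $\mu$ is then $O(\eta)\varphi/m$.
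The squared distance from the mean of $\mu$ to $\bar x_C$ is at most $9r^2=9\eta^2\tau/m\leq9\eta^2\varphi/m$.
Therefore $|C|^2\|a-\bar x_C\|^2\leq O(\eta)m\varphi$, and $m\varphi\leq4\cost(C)+2\Lambda/k$ by P2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Enumerate $\Lambda$ and $h$ and compute the pools as in Algorithm~\ref{alg:main}.
For each $i\in[k]$, enumerate a vector $a_i$ that is an average of $1/\eta$ points from some pool of size at most $N'$.
Also enumerate a size bound $M_i\leq2n$ that is either $0$ or of the form $\lfloor(1+\eta)^j\rfloor$ with $j\geq0$ an integer.
For each choice, minimize
\[
\Psi(D_1,\dots,D_k):=\sum_{i\in[k]}2M_i\sum_{x\in D_i}\|x-a_i\|^2
\]
over the feasible partitions with $|D_i|\leq M_i$ for all $i$, if there are any.
This is a minimum-cost flow problem with integer bounds.
Each point sends one unit to an allowed slot, slot $(i,j)$ sends between $\ell_{ij}$ and $u_{ij}$ units to cluster $i$, and cluster $i$ accepts at most $M_i$ units.
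Output the partition of least true cost among those found.
By~\eqref{eq:mean}, each of them satisfies $\cost(D_1,\dots,D_k)\leq\Psi(D_1,\dots,D_k)$.

Let $(C_1,\dots,C_k)$ be optimal, and choose $\Lambda$ as in the proof of Theorem~\ref{thm:main}.
Take $h$ and the $a_i$ from Lemma~\ref{lm:means}, with $a_i$ arbitrary for empty clusters, and take $M_i\in[|C_i|,(1+\eta)|C_i|]$. Then
\begin{align*}
\Psi(C_1,\dots,C_k)&\leq(1+\eta)\sum_{i:C_i\neq\emptyset}\big(\cost(C_i)+2|C_i|^2\|a_i-\bar x_{C_i}\|^2\big)&&(\text{Eq.~\eqref{eq:mean}})\\
&\leq\OPT+O(\eta)\Lambda.&&(\text{Lemma~\ref{lm:means}})
\end{align*}
For a suitable $\eta=\Theta(\eps)$ this is at most $\OPT+\eps\Lambda/2$, and the guarantee follows as for Theorem~\ref{thm:main}.

With $\lambda=\log_2n+2$, each cluster has $O(\lambda^2/\eta)\cdot(N')^{1/\eta}$ choices of $(a_i,M_i)$.
Since $\lambda^{2k}\leq(2k)!\,e^\lambda$, the number of flow problems is $2^{O(k\eps^{-1}\log(k/\eps))}\cdot\poly(n)$.
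\end{proof}

\end{document}
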